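\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Optimal Entropy Engineering of a Fermionic Quantum Simulator by Modulating One Laser Beam on an SU($\mathcal N$) Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated quantum simulator is cooled by moving its entropy to atoms that are not observed. We determine the lowest temperature that a two-component core can reach when those atoms form an SU($\mathcal N$)-symmetric mixture in a two-dimensional optical lattice. The optimum is attained by switching a single Gaussian state-selective beam on and off. Below an explicit threshold of initial entropy, an undoped core ends in its exact ground state with probability tending to one. Above the threshold, matching upper and lower bounds fix the attainable temperature. The result covers the SU(6) Heisenberg model of $^{173}$Yb and the Hubbard model with any even $\mathcal N\geq4$, including doped cores. It assumes neither thermalization nor the local density approximation. For parameters at which adiabatic insertion of the beam gives $k_{\rm B}T=0.753J$, the optimum is $T=0$, and it stays zero when the initial entropy per site is raised from $1.0k_{\rm B}$ to $1.49k_{\rm B}$. In the Hubbard model the optimal energy density is reached in polynomial time. With patterned light the time is proportional to the cloud radius, which is the best possible scaling.
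\end{abstract}
\maketitle

Cold fermions in optical lattices give access to strongly correlated states that are hard to compute classically~\cite{Gross}. The main obstacle is temperature. The atoms are not in contact with a cryostat, so one region can be cooled only by sending its entropy elsewhere in the cloud.

Reservoirs made by shaping the trap~\cite{Bernier} have produced long-range antiferromagnetic correlations~\cite{Mazurenko} and, recently, temperatures of about $0.1t$ near $1/8$ doping, where $t$ is the hopping~\cite{Qu}. Conversion of a band insulator has reached about $0.05t$ at half filling~\cite{Xu}. Quenches of the couplings have been proposed as an alternative to slow ramps~\cite{Quench}.

Atoms with $\mathcal N>2$ spin components offer a larger reservoir~\cite{Colome,Muller}. Yamamoto and Morita~\cite{YM} proposed to raise a Gaussian light shift slowly on a six-component $^{173}$Yb Mott insulator, so that two components collect in the center. Using Lanczos data and the local density approximation, they found that an initial entropy of $1.0k_{\rm B}$ per site gives a core of radius $0.396R$ at $k_{\rm B}T=0.753J$. Here $R$ is the cloud radius and $J$ the exchange. In such a ramp the reservoir ends at the temperature of the core, so it holds less entropy the colder the core is. This raises the question of whether the limit comes from the ramp or from the apparatus.

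With arbitrary quantum gates, entropy can be compressed to the Shannon limit~\cite{Schumacher,SV}. Optimal cooling by unrestricted unitaries has been analyzed~\cite{Dynamic}, and there are lattice algorithms based on state-dependent transport and atom removal~\cite{Popp}. Lattice fermions are also universally controllable when several fields or couplings can be tuned~\cite{Universal}. These results do not decide the present case. There is one control, all couplings are always on, and the light leaves a non-Abelian symmetry intact. Under such symmetries, local interactions can obey additional conservation laws~\cite{Marvian}.

In this Letter, we show that the apparatus of Ref.~\cite{YM} can reach the limit set by unitarity, and we compute that limit. Only the time dependence of the intensity has to change, together with an arbitrarily small displacement of the beam. We prove that the beam generates all special unitary transformations within the relevant symmetry sectors, and combine this with the typical-subspace argument of Refs.~\cite{Schumacher,SV}. We then find the optimal scaling of the cooling time.

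We set $\hbar$, $k_{\rm B}$, and the lattice constant to one. The atoms are confined to a disk of radius $R$ containing $L$ sites of the square lattice. Dangling sites are trimmed, so that every bond has an end with at least three neighbors, and removing both ends of a bond leaves the disk connected. The Hamiltonian $H_0$ is either the Hubbard model
\begin{equation}
H_{\rm Hub}=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})+UW,
\label{hub}
\end{equation}
with $t,U>0$ and $W=\sum_in_i(n_i-1)/2$, or its unit-filling, strong-coupling limit
\begin{equation}
H_{\rm spin}=J\sum_{\langle ij\rangle}P_{ij},
\label{spin}
\end{equation}
where $P_{ij}$ exchanges two spins. The components $\sigma=\pm m$, with $m=1/2,\dots,(\mathcal N-1)/2$, form $\mathcal N/2$ doublets. At time $\tau$ the beam adds $A_0(\tau)V$, where
\begin{equation}
V=-\frac12\sum_{i,\sigma}g_i\,\sigma^2n_{i\sigma},\qquad g_i=e^{-|\bm r_i-\bm r_0|^2/2w^2}.
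\label{beam}
\end{equation}
The dynamics is invariant under a separate U(2) rotation of each doublet. It therefore conserves the populations $N_\sigma$ and the total pseudospin $S_m$ of every doublet. As in Ref.~\cite{YM}, we take $N_\sigma=N_{-\sigma}=p_\sigma L$.

The initial state $\rho$ has these populations and commutes with the squared pseudospins. We require that, in probability as $L\to\infty$,
\begin{equation}
-L^{-1}\ln\rho\to s_{\rm ini},\qquad S_m/L\to0.
\label{initial}
\end{equation}
For a canonical state at inverse temperature $\beta<\infty$, the first condition says that the energy per site is sharp. This holds except at a first-order transition.

The second condition follows from the method of Koma and Tasaki~\cite{KT}. The transformation $\exp(\sum_i\phi_in_{i\sigma})$ with $\sigma=m$ preserves the populations. It therefore gives, in the canonical ensemble as well,
\begin{equation*}
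|\langle S^+_xS^-_y\rangle|\leq e^{\phi_x-\phi_y+\beta\kappa\sum_{\langle ij\rangle}[\cosh(\phi_i-\phi_j)-1]}
\end{equation*}
for that doublet, with $\kappa=t$ or $J$. Choosing $\phi_i=\eta\ln[1+\min(|\bm r_i-\bm r_x|,|\bm r_y-\bm r_x|)]$ with small $\eta$ gives power-law decay. Summing over $x$ and $y$ yields $\langle S_m^2\rangle=o(L^2)$.

The core is a central disk of $L_c=fL$ sites, with $0<f<1$. It should end with an even number $\nu L_c$ of atoms, all in the doublet of largest $m$, which we call the top doublet. Here $\nu=1$ for Eq.~\eqref{spin} and $0<\nu<2$ for Eq.~\eqref{hub}. The densities $q_\sigma$ left in the reservoir obey $(1-f)q_\sigma=p_\sigma-f\nu/2$ for the top doublet and $(1-f)q_\sigma=p_\sigma$ otherwise. We assume $0<q_\sigma<1$ and define
\begin{equation}
s_*=(1-f)s_{\rm R},
\end{equation}
where
\begin{align}
s_{\rm R}^{\rm spin}&=-\sum_\sigma q_\sigma\ln q_\sigma,\nonumber\\
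s_{\rm R}^{\rm Hub}&=-\sum_\sigma[q_\sigma\ln q_\sigma+(1-q_\sigma)\ln(1-q_\sigma)].
\label{capacity}
\end{align}
Let $e_2(T)$ and $s_2(T)$ be the energy and entropy per site of the two-component model at filling $\nu$. We exclude first-order transition temperatures, of which there are at most countably many. We prove three statements.

(A) Any population-conserving unitary that gives the core this mean composition leaves it with an entropy per site of at least $(s_{\rm ini}-s_*)/f-o(1)$.

(B) Consider Eq.~\eqref{hub} with even $\mathcal N\geq4$, or Eq.~\eqref{spin} with $\mathcal N=6$. Fix any intensity $A>0$, any width $w$, and almost any center $\bm r_0$. If $s_{\rm ini}<s_*$, a finite sequence of intervals with $A_0=0$ and $A_0=A$ puts the core in any prescribed singlet state of $\nu L_c$ top-doublet atoms. If $s_{\rm ini}<s_*+fs_2(T)$, such a sequence makes the core purely two-component, with energy per site at most $e_2(T)+o(1)$. In both cases the success probability is $1-o(1)$.

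(C) For Eq.~\eqref{hub} and a homogeneous initial state, the core composition and the lowest energy per site in (B) can be reached within any fixed error in time $O(R^3)$. This uses one beam with $w\propto R$, a suitable center, and a modulated intensity bounded by a polynomial in $R$. If the profile $g_i$ can be reprogrammed, time $O(R)$ suffices, and no on-site potential achieves a smaller order.

A two-component state of energy density at most $e_2(T)$ has entropy density at most $s_2(T)$. Hence (A) and (B) together determine the lowest attainable temperature,
\begin{equation}
\boxed{T_{\min}=\inf\{T>0:\ s_{\rm ini}<s_*+fs_2(T)\}.}
\label{main}
\end{equation}
For $\nu=1$ and a core with equally large sublattices, the ground state is a unique singlet~\cite{Lieb}, so (B) prepares it exactly. For a doped core one can prescribe the lowest singlet. Its energy density is that of the ground state, as one sees by coupling the ground multiplets of two equal halves to spin zero.

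First, we prove (A). The total entropy is conserved, and by Eq.~\eqref{initial} it is at least $Ls_{\rm ini}-o(L)$. By subadditivity it is at most the sum of the core and reservoir entropies. Dephasing the reservoir in the occupation basis cannot lower its entropy. Subadditivity over sites for Eq.~\eqref{spin}, or over modes for Eq.~\eqref{hub}, followed by concavity, bounds that entropy by $Ls_*$. This gives (A).

To prove (B), we determine what the beam can do. Let $\mathcal G$ be the closure of the set of evolutions produced by switching it on and off. A closed semigroup of finite-dimensional unitaries is a group~\cite{JS}. The complexified Lie algebra $\mathfrak g$ of $\mathcal G$ contains $H_0$ and $V$. It is closed under adjoints and under conjugation by $\mathcal G$.

By a \emph{sector} we mean the multiplicity space belonging to given atom numbers and pseudospins of all doublets. We show that $\mathfrak g$ contains every traceless operator on each relevant sector, extended by zero on all other sectors. It follows that $\mathcal G$ contains independent special unitaries on these sectors.

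The first step is frequency selection~\cite{Altafini}. The part of $H_0$ that does not commute with $V$ is a sum of elementary moves $E_\alpha$ with $[V,E_\alpha]=\omega_\alpha E_\alpha$. In the Hubbard model these are
\begin{equation}
E^m_{ij}=\sum_{\sigma=\pm m}c^\dagger_{i\sigma}c_{j\sigma},\qquad \omega=-\frac{m^2}{2}(g_i-g_j).
\end{equation}
In the Heisenberg model, let $Q_i^a$ project site $i$ onto doublet $a$. For $a\neq b$ the moves are
\begin{equation}
E^{ab}_{ij}=Q_i^aQ_j^bP_{ij},\qquad\omega=-\frac{a^2-b^2}{2}(g_i-g_j).
\end{equation}
For $\mathcal N=6$, the three values $|a^2-b^2|=2,4,6$ are distinct.

In both models, each $\omega_\alpha$, and each difference $\omega_\alpha-\omega_{\alpha'}$ between distinct moves, is thus a nonzero linear combination of the $g_i$. The $g_i$ are linearly independent analytic functions of $\bm r_0$. For almost every $\bm r_0$ the frequencies are therefore distinct and nonzero. Applying polynomials in $[V,\cdot\,]$ to $H_0$ then isolates each move, so every $E_\alpha$ lies in $\mathfrak g$.

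We continue with the Hubbard model, for which we now also have $W\in\mathfrak g$. The operators $E^m_{ij}$ on bonds generate a representation $\mathfrak l_m$ of ${\rm sl}(L)$, and different doublets commute. Write $n_i^m=E^m_{ii}$. The rotation $\exp[-i\pi(E^m_{ij}+E^m_{ji})/2]$ interchanges $n_i^m$ and $n_j^m$. Subtracting the rotated $W$ from $W$ gives
\begin{equation}
(n_i^m-n_j^m)\sum_{m'\neq m}(n_i^{m'}-n_j^{m'})\in\mathfrak g.
\label{diff}
\end{equation}
The same rotation for doublet $m'$ reverses the sign of one term, which isolates that term. Since ${\rm sl}(L)\otimes{\rm sl}(L)$ is irreducible under ${\rm sl}(L)\oplus{\rm sl}(L)$, all products $\mathfrak l_m\mathfrak l_{m'}$ with $m\neq m'$ lie in $\mathfrak g$.

Let $\mathfrak x$ be the algebra of the top doublet and $\mathfrak y$ the sum of the others. For $X\in\mathfrak x$ and $Y,Y'\in\mathfrak y$,
\begin{equation}
[X^kY,XY']=X^{k+1}[Y,Y'].
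\end{equation}
Because $[\mathfrak y,\mathfrak y]=\mathfrak y$, induction gives $X^kY\in\mathfrak g$ for all $k\geq0$. By the Poincar\'e--Birkhoff--Witt theorem, the powers $X^k$ span the associative algebra generated by $\mathfrak x$.

Skew Howe duality~\cite{Howe} identifies this algebra. For a doublet with $K$ atoms and pseudospin $S$, the multiplicity space is the irreducible ${\rm sl}(L)$ representation whose Young diagram has two columns of lengths $K/2\pm S$. Call it \emph{regular} if both lengths lie strictly between $0$ and $L$. A regular representation has dimension at least $L$ and is inequivalent to that of any other pair $(K,S)$. The associative algebra therefore contains its matrix units $e_{xy}$, extended by zero elsewhere. Thus $e_{xy}Y\in\mathfrak g$.

For distinct $x,y,z$ and any product $B$ of elements of $\mathfrak y$,
\begin{equation}
[e_{zy}Y,e_{yx}B]=e_{zx}YB.
\end{equation}
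By induction, $e_{zx}B\in\mathfrak g$ whenever $z\neq x$. The products $B$ span, in particular, all operators on any tensor product of regular representations of the remaining doublets, extended by zero. Commutators of these off-diagonal blocks give all traceless operators. This proves the claim for every sector in which all doublets are regular, which includes all sectors with $S_m=o(L)$.

The Heisenberg model needs a different argument, because the light cannot address an exchange within one doublet. We use all three doublets $a,b,c$. We have
\begin{equation}
Z^{ab}_{ij}\equiv[E^{ab}_{ij},E^{ba}_{ij}]=Q_i^aQ_j^b-Q_i^bQ_j^a\in\mathfrak g.
\end{equation}
Conjugation by $\exp(-i\pi\sum_{a\neq b}E^{ab}_{ij}/2)$ interchanges the labels $i$ and $j$ in any function of the $Q$'s. Such functions in $\mathfrak g$ may therefore be relabeled by arbitrary site permutations.

Abbreviate $E=E^{ab}_{ij}$, and let $i,j,k,l$ be distinct. Then $[Z^{ac}_{ik},E]=Q_k^cE$. Its commutator with $E^\dagger$ gives $Q_k^cZ^{ab}_{ij}\in\mathfrak g$, which extends to any three sites and any ordering of the doublets. Consequently $\mathfrak g$ contains
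\begin{align}
[Q_k^bZ^{ac}_{il},E]&=Q_k^bQ_l^cE,\nonumber\\
[Q_k^aZ^{bc}_{jl},E]&=Q_k^aQ_l^cE.
\end{align}
These conditions on spectator sites can be multiplied. If $F$ and $F'$ are functions of the $Q$'s away from $i$ and $j$, then
\begin{equation}
[[FE,E^\dagger],F'E]=2FF'E.
\end{equation}

A \emph{pattern} $x$ is an assignment of doublets to sites, with projector $\Pi_x$. Every pattern with the given populations has a site $l$ in doublet $c$. We can therefore condition $E$ on the entire pattern. This gives $\Pi_yP_{ij}\Pi_x\in\mathfrak g$ whenever $P_{ij}$ takes $x$ to a different pattern $y$.

Call an element $\Pi_yO\Pi_x$ of $\mathfrak g$ with $y\neq x$ a \emph{link}. For distinct $x,y,z$, the product of links $x\to y\to z$ equals their commutator and is again a link. Self-avoiding paths thus give a unitary link between any two patterns.

In fact, any product of links with different end points is a link. By induction on its length, it suffices to consider a return $x\to y\to x\to z$. If $z\neq y$, multiply the last two links first. If $z=y$, insert $O^\dagger O$ before the last link, where $O$ is a unitary link from $x$ to a third pattern. This reduces the product to the previous case.

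Next, an exchange within a doublet is itself a product of links, as in sliding-block puzzles~\cite{Wilson}. Let the bond $ij$ carry atoms $a,a'$ of the same doublet, and let $i$ have two further neighbors $k,l$. The lattice without $i,j$ is connected, so links can bring atoms $b$ and $c$ to $k$ and $l$. Listing the atoms in the order $(i|k,j,l)$, perform
\begin{align}
&(a|b,a',c)\to(c|b,a',a)\to(a'|b,c,a)\nonumber\\
&\quad\to(b|a',c,a)\to(c|a',b,a)\to(a|a',b,c)\nonumber\\
&\quad\to(b|a',a,c)\to(a'|b,a,c).
\end{align}
Each step exchanges atoms of different doublets across a bond at $i$. Undoing the preparation leaves exactly $P_{ij}$.

Hence $\Pi_y\pi\Pi_x\in\mathfrak g$ for every site permutation $\pi$ that takes $x$ to $y\neq x$. By Schur--Weyl duality, these operators span all ${\rm U}(2)^3$-invariant maps between the two patterns. They include every off-diagonal block within a single sector, and commutators again supply all traceless operators.

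It remains to count states. By Eq.~\eqref{initial}, $\rho$ has weight $1-o(1)$ on a subspace of dimension at most $e^{Ls_{\rm ini}+o(L)}$. This subspace is a direct sum over sectors with $S_m=o(L)$. We show that each of these sectors has room for its part in the target.

Let the reservoir hold $2N'_m$ atoms of doublet $m$, and let $\Omega(\bm S)$ count its configurations with populations $N'_m\pm S_m$. This is a multinomial coefficient for Eq.~\eqref{spin} and a product of binomials for Eq.~\eqref{hub}. Its dependence on $\bm S$ factorizes over the doublets. The number of reservoir multiplets is therefore
\begin{equation}
\Omega(\bm S)\prod_m\left[1-\frac{\Omega(\bm S+\bm 1_m)}{\Omega(\bm S)}\right]=e^{Ls_*+o(L)},
\label{count}
\end{equation}
where $\bm 1_m$ raises $S_m$ by one. Indeed, each ratio is at most $(N'_m-S_m)/(N'_m+S_m+1)$, so each bracket is at least $1/(L+1)$. Stirling's formula gives the rest, uniformly for $S_m=o(L)$.

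Suppose $s_{\rm ini}<s_*$. In each sector, the states with the core in the prescribed singlet are counted by Eq.~\eqref{count}. They outnumber the typical initial states, so a special unitary maps the latter into the former. The direct sum of these unitaries is realized by an element of $\mathcal G$. A finite switching sequence approximates it to any accuracy.

For $T>0$, the argument for Eq.~\eqref{initial} also applies to the Gibbs state $\rho_T$ of $\nu L_c$ two-component atoms in the core. It provides $e^{L_cs_2(T)-o(L)}$ multiplets with energy at most $L_ce_2(T)+o(L)$ and spin $S_c=o(L)$. Each can be coupled to total top-doublet pseudospin $S$ with any reservoir multiplet of pseudospin $S+S_c$. The target in every relevant sector thus has dimension at least $e^{L[s_*+fs_2(T)]-o(L)}$. This completes the proof of (B).

The optimal core is also thermal. Conditioning on success changes entropies by only $o(L)$. Combining (A) with the energy bound then gives, for the relative entropy of the conditioned core state $\rho_c$,
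\begin{equation}
\frac{D(\rho_c\|\rho_T)}{L_c}\leq s_2(T)-\frac{s_{\rm ini}-s_*}{f}+o(1).
\end{equation}
The right side tends to zero as $T\downarrow T_{\min}>0$, provided that $s_2$ is continuous there.

We now turn to the cooling time and prove (C). Constants may depend on $t$, $U$, $\mathcal N$, the thermodynamic parameters, and the allowed error, but not on $R$. The first ingredient is a form of photon-assisted tunneling~\cite{Eckardt}. Put $\theta=\int A_0\,d\tau$. In the frame rotating with $V$, the Hamiltonian is $UW-t\sum_\alpha e^{i\omega_\alpha\theta}E_\alpha$. To address a move $E$ of frequency $\omega$, choose
\begin{equation}
A_0=\frac{\bar A}{1+2\,{\rm Re}(ze^{-i\omega\theta})},\qquad|z|\leq\frac14.
\label{drive}
\end{equation}
In the rescaled time $u=\theta/\bar A$, the generator is multiplied by the denominator of Eq.~\eqref{drive}. Its stationary part is
\begin{equation}
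\bar H=UW-t(zE+z^*E^\dagger).
\label{eff}
\end{equation}

Let $\gamma$ be the smallest separation among the $\omega_\alpha$ and zero. The remaining terms have total norm $O(L)$ and frequencies of at least $\bar A\gamma$. Integration by parts bounds their effect on a segment of length $O(1)$ by $O(L^2/\bar A\gamma)$. The real duration of a segment is at most $3/2$ times its length in $u$.

The interaction need not be switched off, because $W$ has an integer spectrum. After a whole number of periods $2\pi/U$, a drive confined to a connected region $\mathcal B$ acts only there. In the interaction picture its generators are $X=e^{iuUW}(zE+{\rm H.c.})e^{-iuUW}$. Let $G_{\mathcal B}$ be the connected Lie group they generate.

The algebra of $G_{\mathcal B}$ is invariant under $[W,\cdot\,]$, so it contains the differences used in Eq.~\eqref{diff}. The Hubbard argument above used $W$ only through those differences. Hence $G_{\mathcal B}$ contains independent special unitaries on all regular sectors of $\mathcal B$.

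Every element of $G_{\mathcal B}$ is produced exactly by Eq.~\eqref{eff} in finitely many periods, by a standard accessibility argument~\cite{JS}. Let $\mathcal S$ be the semigroup of operations so produced. A pulse of length $|\delta|$, with the sign of $z$ reversed for $\delta<0$, gives a $C^1$ curve $C(\delta)$ in $\mathcal S$ tangent to $iX$. The Trotter formula makes $\mathcal S$ dense in $G_{\mathcal B}$.

The conjugates of the $X$'s span the algebra. By density, we can choose $O_k\in\mathcal S$ such that $O_1C_1(\delta_1)\cdots O_dC_d(\delta_d)$ has full rank at $\bm\delta=0$. Thus $\mathcal S$ contains an open set $\mathcal O$. For any $O\in G_{\mathcal B}$, the open set $O\mathcal O^{-1}$ meets $\mathcal S$, so $O\in\mathcal S$. The number of periods does not depend on $L$. It can also be chosen uniformly on a compact set of gates, since this construction reaches a neighborhood of each gate in a fixed number of periods.

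Next, divide the cloud into $\ell\times\ell$ tiles. By a \emph{homogeneous} state we mean one with the following property as $L\to\infty$ and then $\ell\to\infty$. With average probability $1-o(1)$, a tile lies in a fixed ${\rm U}(2)^{\mathcal N/2}$-invariant subspace of dimension at most $e^{\ell^2[s_{\rm ini}+o(1)]}$, on which the doublet densities are $2p_m+o(1)$ and the pseudospins are $o(\ell^2)$. For a thermal state without phase coexistence, this is the usual microcanonical shell.

Fix a large $\ell$ and apply the counting argument to one tile. It gives a gate that maps this subspace to states in which a square corner of side $\lceil\sqrt f\,\ell\rceil$ is in its lowest singlet, or in the thermal target. Apply this gate to every tile. Then move the corners to the core by site exchanges $\prod_m\exp[-i\pi(E^m_{ij}+E^m_{ji})/2]$, so that they cover all but $o(L)$ of its sites.

The exchanges and the rotating frame leave known on-site phases. Gates $\exp[i\phi(n_i^m-n_j^m)]$ pass these phases along a spanning tree of the core to a reservoir site. Their duration is independent of $\phi$, so the final frame angle is known in advance.

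Failed tiles and bonds between squares change the core's composition and energy per site by an amount that vanishes as $\ell\to\infty$. The tile and phase gates number $O(L)$. The rearrangement takes $O(LR)$ exchanges. The total time is $O(R^3)$, and $\bar A=O(R^7/\gamma)$ keeps the accumulated error small.

To bound $\gamma$, take $\bm r_0=\lambda(1,1/k)$, with $k=\lceil2R\rceil+1$ and $0\leq\lambda\leq1$. Up to a factor of order one, each frequency separation is a sum $F(\lambda)$ of at most four exponentials. Its largest coefficient is bounded below, and its exponents are bounded and differ by at least $1/kw^2\sim R^{-3}$.

A nonconstant $F$ has at most three critical points, so the set $|F|<\gamma$ consists of at most four intervals. Inverting the Vandermonde matrix at equally spaced points of an interval bounds its length by $O(R^3\gamma^{1/3})$. There are $O(R^4)$ separations. Hence $\gamma=R^{-22}$ excludes only a fraction $O(R^{-1/3})$ of the values of $\lambda$, and a polynomial intensity suffices.

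With a programmable profile, disjoint bonds can be driven together. Contract the chosen bonds and color the resulting graph, whose degree is at most six, with colors $0,\dots,6$. Let $g_i$ be $\mathcal N^2+1$ times the color, plus one at one end of each chosen bond. The chosen bonds then share their frequencies, and $\gamma$ is of order one. One short pulse after each segment resets the frame, and a final pulse removes the phases.

All tiles are now processed at once. Any permutation of the lattice points in a convex region of diameter $O(R)$ is a product of $O(R)$ layers of disjoint neighbor exchanges~\cite{Alpert}. The time is therefore $O(R)$.

Conversely, on-site potentials commute with the core populations. The current of one component across a bond has norm $t$, so atoms leave the core at a rate $O(tR)$. Of order $R^2$ atoms of the other doublets must leave, which takes a time of order $R/t$ at least. This completes the proof of (C).

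\begin{table}[t]
\caption{\label{tab}Six-component mixtures at unit filling. The second column is the adiabatic result of Ref.~\cite{YM} for $A_0=20J$ and $w=0.2R$. The last two columns give core radii $r/R$, rounded down, for which Eq.~\eqref{main} yields $T_{\min}=0$. They assume populations that leave the reservoir balanced.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$s_{\rm ini}$ & Adiabatic $T/J$ & Heisenberg $r/R$ & Hubbard $r/R$\\
\hline
0.80 & $\approx0.5$ & 0.74 & 0.83\\
1.00 & 0.753 & 0.66 & 0.79\\
1.08 & $\approx0.9$ & 0.63 & 0.77
\end{tabular}
\end{ruledtabular}
\end{table}

Let us apply Eq.~\eqref{main} to the main example of Ref.~\cite{YM}. There $f=0.396^2$, and the populations of the doublets $5/2$, $3/2$, and $1/2$ are $p=(0.258,0.126,0.116)$ per component. This gives $q=(0.213,0.149,0.138)$, $s_{\rm R}^{\rm spin}=1.77$, and $s_*=1.49$. With the same Heisenberg Hamiltonian, populations, core, beam width, and peak intensity, the ground state is thus reachable in place of $T=0.753J$.

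The capacity is largest for a balanced reservoir. At unit filling it equals $\ln\mathcal N$ in the Heisenberg model and $\ln\mathcal N+(\mathcal N-1)\ln[\mathcal N/(\mathcal N-1)]$ in the Hubbard model. For $\mathcal N=6$ these values are $1.792$ and $2.703$. The ground state is reachable whenever $f<1-s_{\rm ini}/s_{\rm R}$, which gives the radii in Table~\ref{tab}. At $s_{\rm ini}=1.0$, the Heisenberg core can hold $2.8$ times as many atoms as in Ref.~\cite{YM}.

The Hubbard capacity exceeds $\ln\mathcal N$ because the reservoir can also store entropy in its site occupations. A defect-free Mott insulator with completely random spins satisfies Eq.~\eqref{initial} with $s_{\rm ini}\leq\ln\mathcal N$. With suitable populations, it can therefore be converted to a ground-state core containing one third of the atoms for $^{173}$Yb, or $29\%$ for $^{87}$Sr with $\mathcal N=10$. No initial spin correlations are needed.

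In summary, we have found the exact limit of entropy engineering for a two-component core in an SU($\mathcal N$) mixture, at every core fraction, and have shown that one state-selective beam attains it. The gain over adiabatic insertion arises because the reservoir ends at maximal entropy, however cold the core becomes. In the Hubbard model, patterned light attains the optimal energy density and the optimal scaling of time together.

These are results for ideal models with perfect coherence, and they should not be read as predictions competing with the measurements of Refs.~\cite{Qu,Xu}. We have no bound on the duration of the on-off sequences in (B). The time bounds in (C) concern energy density in the Hubbard model, and their constants and intensities are far from experimental values. Photon scattering, higher bands, and losses from multiple occupancy are neglected. The core must also be probed or isolated before heat flows back into it. Equation~\eqref{main} supplies the benchmark for short, numerically optimized waveforms, and finding how closely they can approach it is the natural next step.

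\end{document}
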